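\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Rel}{\mathrm{Re}}
\newcommand{\cmp}{\mathbin{;}}
\newcommand{\cv}{^{\smile}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfv}{\mathsf{v}}
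\newcommand{\pr}{\mathrm{pr}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Proper Displayability and First-Order Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which logics of normal distributive lattice expansions, of arbitrary finite signature, have a finite proper display calculus when auxiliary structural connectives are allowed. They are exactly the logics determined by a recursively axiomatizable first-order class of frames. In particular, a finitely axiomatizable modal or intermediate logic has such a calculus if and only if it is first-order complete. Three unary auxiliary connectives and finitely many analytic Sahlqvist axioms always suffice. Without distributivity, the calculi still exist after a fixed translation. The translation cannot be avoided: we exhibit a Sahlqvist logic with no conservative extension axiomatized by analytic inductive inequalities, in any signature.
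\end{abstract}

\section{Introduction}

This paper links two properties of a logic that belong to different traditions: having a proper display calculus, and being complete for a first-order definable class of frames. Display calculi are due to Belnap \cite{Belnap}. For the proper ones, a single metatheorem yields cut elimination and the subformula property. Their scope is known when the structural connectives are just the counterparts of the logical connectives and of their residuals. Kracht \cite{Kracht} identified it for tense logics, and his result was generalized in \cite{CR,GMPTZ}. For logics of normal (distributive) lattice expansions, called (D)LE-logics, the axioms captured in this way are the \emph{analytic inductive} inequalities. De Rudder and Palmigiano \cite{DP} arrived at the same class for topological reasons. They showed that these inequalities remain canonical when the connectives are \emph{slanted}, that is, when they take closed or open values in the canonical extension of an algebra.

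The class is a narrow one: it omits Sahlqvist axioms as simple as $p\le\Diamond\Box p$. One response is to liberalize the format of the calculus. Inception calculi \cite{Inception} reach all inductive axioms by means of higher-level rules, and labelled calculi reach all first-order frame conditions \cite{Negri,DN}. The other response keeps the format and enlarges the language. For instance, over distributive lattices, a new diamond $d$ lets us replace $p\le\Diamond\Box p$ conservatively by the analytic inequalities $p\le\Diamond dp$ and $dp\le\Box p$. The multi-type methodology applies this strategy one logic at a time (see e.g.\ \cite{Lattice,SDM}). By the subformula property, the new connectives occur in cut-free proofs of old sequents only as structural connectives. So to ask how far this strategy goes is to ask what proper display calculi can do. To our knowledge, no characterization was available.

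On the semantic side, Fine \cite{Fine} proved that every first-order complete modal logic is canonical, and Goldblatt, Hodkinson and Venema \cite{GHV} refuted the converse (see \cite{Goldblatt} for the history). First-order completeness extends far beyond Sahlqvist theory. It holds even for logics that have no axiomatization by canonical formulas \cite{GH}.

Our main result (Theorem \ref{thm:main}) is that the two properties coincide.
\begin{quote}
\emph{A DLE-logic has a finite proper display calculus, with auxiliary structural connectives allowed, if and only if it is determined by a recursively axiomatizable first-order class of frames.}
\end{quote}
For finitely axiomatizable logics the recursiveness condition is automatic. If infinitely many axioms are allowed, the first-order complete DLE-logics are exactly the fragments of analytic inductive logics. Hence, up to conservative extension, nothing is gained by passing from analytic Sahlqvist axioms to inductive axioms, or even to arbitrary first-order frame conditions.

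Distributivity is essential here. In the non-distributive setting we obtain the calculi after a translation (Theorem \ref{thm:translation}). We also prove that the Sahlqvist logic of the equation $p\wedge q=\Box p\circ\Box q$ is not a fragment of any analytic inductive logic (Theorem \ref{thm:obstruction}).

The positive results rest on two classical theorems: Tarski's representation of relation algebras with quasi-projections \cite{TG}, and finite axiomatizability with additional predicates \cite{Kleene,CV}. The coding of first-order formulas by projections is also Tarski's. The closest earlier work known to us is by Frias and Or{\l}owska \cite{FO}, who interpret non-classical logics in relation algebras with pairing, and by Gor\'e \cite{Gore}, who gives a display calculus for relation algebras. The new step is to place such a relation algebra inside the lattice of a given logic, Boolean or not, conservatively and by analytic axioms alone. The negative result evaluates cut-free derivations asymmetrically, in the spirit of semantic cut elimination \cite{CGT,GJLPT}. It uses closed elements on the left and open elements on the right, as do the Ackermann lemmas of \cite{DP}.

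\paragraph{Structure of the paper.} Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:expansions} associates a set of analytic axioms with each first-order theory of frames. Section \ref{sec:main} proves the main theorem and draws consequences. Section \ref{sec:translation} transfers it to LE-logics, and Section \ref{sec:obstruction} shows that the transfer needs a translation. Section \ref{sec:conclusions} lists what remains open. Three technical lemmas are proved in Section \ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{LE-logics and analytic inequalities}

An \emph{LE-signature} is a pair $(\FF,\GG)$ of sets of connectives. Each connective $h$ has an arity $n_h\ge 0$ and an order-type $\epsilon_h\in\{1,\partial\}^{n_h}$, whose opposite is written $\epsilon_h^\partial$. An \emph{algebra} for the signature is a bounded lattice with an operation for each connective, subject to \emph{normality}. This means that each $f\in\FF$ sends finite (possibly empty) joins to joins in its coordinates of type $1$, and finite meets to joins in its coordinates of type $\partial$. Each $g\in\GG$ satisfies the order-dual conditions.

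An \emph{LE-logic} is the set of inequalities valid in some class of algebras. It is a \emph{DLE-logic} if these algebras are distributive. A set $\Sigma$ of inequalities \emph{axiomatizes} the LE-logic of all its models, or the DLE-logic of all its distributive models. Equations abbreviate pairs of inequalities. Throughout, $\LL=(\FF,\GG)$ is a \emph{finite} signature. The \emph{$\LL$-fragment} of a logic in a larger signature is the set of $\LL$-inequalities that it contains.

The canonical extension $A^\delta$ of an algebra $A$ is a complete algebra containing $A$, in which the operations have all residuals. Meets of elements of $A$ are called \emph{closed}, and joins of such elements \emph{open}. Every element of $A^\delta$ is a join of closed elements and a meet of open ones (\emph{denseness}). If $\bigwedge S\le\bigvee S'$ with $S,S'\subseteq A$, then the same holds for finite subsets of $S$ and $S'$ (\emph{compactness}). A logic is \emph{canonical} if its models are closed under canonical extensions.

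We use the syntactic classes of \cite[Section 2.3]{DP}. Given $s\le t$, sign the root of $s$ with $+$ and the root of $t$ with $-$. Propagate the signs towards the leaves, switching at coordinates of type $\partial$. The inner nodes are classified as follows:
\[
\text{Skeleton: } +\vee,\ -\wedge,\ +f,\ -g;\qquad\qquad \text{PIA: } +\wedge,\ -\vee,\ +g,\ -f.
\]
The nodes $+\wedge$ and $-\vee$, and the unary PIA nodes, are called \emph{SRA}. In the distributive setting, $+\wedge$ and $-\vee$ may also be counted as Skeleton nodes, and $+\vee$ and $-\wedge$ as (non-SRA) PIA nodes.

A branch is \emph{good} if its inner nodes, read from the root, are Skeleton nodes followed by PIA nodes. It is \emph{excellent} if, in addition, those PIA nodes are SRA. An inequality is \emph{Sahlqvist} if one can choose a \emph{critical} sign for each variable so that every branch ending in a variable with its critical sign is excellent. The \emph{inductive} inequalities form a larger class, which we use only through the theorems quoted below. A Sahlqvist or inductive inequality is \emph{analytic} if all its branches are good.

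\subsection{Frames and first-order completeness}

For $R\subseteq W^{n+1}$ and $Y_1,\dots,Y_n\subseteq W$, let
\[
\langle R\rangle(Y_1,\dots,Y_n)=\{w\mid R(w,v_1,\dots,v_n)\text{ for some }v_1\in Y_1,\dots,v_n\in Y_n\}.
\]
We write $Y^1=Y$ and $Y^\partial=W\setminus Y$.

\begin{definition}\label{def:frame}
An \emph{$\LL$-frame} is a structure $F=(W,\succeq,(R_h)_{h\in\FF\cup\GG})$, where $\succeq$ is a preorder and $R_h\subseteq W^{n_h+1}$. In its first coordinate, $R_h$ is closed upwards if $h\in\FF$ and downwards if $h\in\GG$. The \emph{complex algebra} $F^+$ is the lattice of up-sets of $W$, with
\[
f(\overline Y)=\langle R_f\rangle\bigl(Y_i^{\epsilon_f(i)}\bigr)_{i\le n_f},\qquad
W\setminus g(\overline Y)=\langle R_g\rangle\bigl(Y_i^{\epsilon^\partial_g(i)}\bigr)_{i\le n_g}.
\]
A \emph{frame theory} is a first-order theory $T$, in a relational language containing $\succeq$ and the $R_h$, such that the reduct of every model is a frame. We write $\Log(T)$ for the logic of the complex algebras of these frames. A DLE-logic is \emph{first-order complete} if it equals $\Log(T)$ for a frame theory $T$ in the language of frames.
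\end{definition}

If a logic has a Boolean negation, then $\succeq$ is an equivalence relation on its frames, and factoring it out gives Kripke frames. If a logic has a Heyting implication, its frames interpret this as the usual implication of up-sets. So first-order completeness has its usual meaning for classical modal logics and for intermediate logics.

\begin{theorem}[\cite{CP12,CP19,GMPTZ}]\label{thm:CP}
Every (D)LE-logic axiomatized by inductive inequalities is canonical. In the distributive case it is first-order complete, with a finite frame theory if the signature and the set of axioms are finite.
\end{theorem}

\begin{theorem}[\cite{Kleene,CV}]\label{thm:CV}
Let $T$ be a recursively enumerable (r.e.) theory in a finite relational language, with only infinite models. Then the models of $T$ are exactly the reducts of the models of a single sentence in a larger relational language.
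\end{theorem}

\begin{lemma}\label{lem:theories}
Let $T$ be a frame theory.
\begin{enumerate}
\item If $T_0$ is the set of consequences of $T$ in the language of frames, then $\Log(T_0)=\Log(T)$.
\item If the language of $T$ is finite, then $\Log(T)=\Log(T')$ for a frame theory $T'$ in a finite language with only infinite models. If $T$ is also r.e., then $T'$ can be taken finite.
\item If $\Log(T)$ is finitely axiomatizable, then $\Log(T)=\Log(T_1)$ for a finite frame theory $T_1\subseteq T$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{app:theories}.

\subsection{Proper display calculi}

We recall the basic calculus $\bD(\LL)$, in its distributive \cite{GMPTZ} and non-distributive \cite{GJLPT,CGPT} versions. Let $(\FF^*,\GG^*)$ be the expansion of $\LL$ by the residuals of its connectives. A sequent $X\vdash Y$ has a \emph{precedent} structure $X$ and a \emph{succedent} structure $Y$.
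\begin{itemize}
\item A precedent structure is a formula, $\hat\top$, or $\hat f(\overline Z)$ with $f\in\FF^*$.
\item A succedent structure is a formula, $\check\bot$, or $\check g(\overline Z)$ with $g\in\GG^*$.
\end{itemize}
An argument in a coordinate of type $1$ has the same position (precedent or succedent) as the whole structure, and one in a coordinate of type $\partial$ has the opposite position. In the distributive version, $\wedge$, $\vee$ and their residuals have structural counterparts too.

The calculus consists of the axioms $p\vdash p$, cut, the display postulates (which express residuation), some basic structural rules, and introduction rules for the connectives. A structural rule, written with variables for structures, is \emph{analytic} if:
\begin{itemize}
\item each variable of its premises occurs in its conclusion;
\item no variable occurs twice in its conclusion;
\item each variable keeps one position throughout the rule.
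\end{itemize}
The \emph{proper display calculi} are the extensions $\bD(\LL)+\RR$ by sets $\RR$ of analytic rules.

\begin{theorem}[\cite{GMPTZ,GJLPT,CGPT}]\label{thm:display}
The following hold in any signature $\LL^+$, with or without distributivity.
\begin{enumerate}
\item Every proper display calculus has cut elimination.
\item Each analytic inductive inequality corresponds to finitely many analytic rules, which hold in the same canonical extensions. The rules corresponding to a set $\Sigma$ of such inequalities derive exactly the $\LL^+$-inequalities of the logic axiomatized by $\Sigma$.
\item The $\LL^+$-inequalities derivable in $\bD(\LL^+)+\RR$ form the $\LL^+$-fragment of a logic axiomatized by analytic inductive inequalities in the signature with residuals. Finitely many suffice if $\LL^+$ and $\RR$ are finite.\footnote{The reason does not depend on distributivity. A variable-free premise is either derivable, and can be deleted, or underivable, and then the rule is never applied. In every other premise, display one variable, say as $Z\vdash S$, and replace $Z$ by $Z\wedge S$ in the conclusion (dually for succedent variables). By monotonicity, the rule is equivalent to the resulting inequality, which is analytic Sahlqvist. The residuation laws are themselves analytic inductive.}
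\end{enumerate}
\end{theorem}

\begin{definition}
A (D)LE-logic $\bL$ in the signature $\LL$ is \emph{displayable} if there are a finite signature $\LL^+\supseteq\LL$ and a finite set $\RR$ of analytic rules such that $\bL$ is the set of $\LL$-inequalities derivable in $\bD(\LL^+)+\RR$.
\end{definition}

A cut-free derivation contains only subformulas of its end-sequent. So the introduction rules for the connectives outside $\LL$ can be discarded, and these connectives are purely structural.

\subsection{Relation algebras with quasi-projections}

A \emph{relation algebra} is a Boolean algebra with a constant $\sfe$ and operations $\cmp$ and $\cv$ that preserve finite joins in each coordinate and satisfy
\begin{equation}\label{eq:RA}
\begin{gathered}
(x\cmp y)\cmp z=x\cmp(y\cmp z),\qquad x\cmp\sfe=x,\qquad (x\cv)\cv=x,\qquad (x\cmp y)\cv=y\cv\cmp x\cv,\\
(x\cmp y)\wedge z\le x\cmp\bigl(y\wedge(x\cv\cmp z)\bigr).
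\end{gathered}
\end{equation}
The last law is the usual negation-free substitute for Tarski's axiom $x\cv\cmp\neg(x\cmp y)\le\neg y$. We write $\Rel(U)$ for the algebra of all binary relations on a set $U$, and $X[u]=\{w\mid(u,w)\in X\}$ for the $u$-th \emph{row} of $X\in\Rel(U)$. Elements $\sfp,\sfq$ are \emph{quasi-projections} if
\begin{equation}\label{eq:QP}
\sfp\cv\cmp\sfp\le\sfe,\qquad \sfq\cv\cmp\sfq\le\sfe,\qquad \top\le\sfp\cv\cmp\sfq.
\end{equation}
In $\Rel(U)$ this says that $\sfp$ and $\sfq$ are partial functions, and that every pair of points has the form $(\sfp(z),\sfq(z))$.

\begin{theorem}[Tarski {\cite[Section 8.4]{TG}}; see also \cite{Maddux}]\label{thm:Tarski}
Every relation algebra with quasi-projections embeds into a product of algebras of the form $\Rel(U)$.
\end{theorem}

\section{Relational expansions of DLE-logics}\label{sec:expansions}

Fix a frame theory $T$ in a finite language, with only infinite models. We may assume that all relation symbols have positive arity, and that sentences are written with $\neg$, $\wedge$ and $\exists$.

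\subsection{The axioms}

The signature $\LL_T$ is obtained by adding the following connectives to $\FF$:
\begin{itemize}
\item unary $\beta$, $\theta$, $\rho$, $\cv$ of type $1$, unary $\bar\beta$, $\bar\theta$ of type $\partial$, and a binary $\cmp$ of type $(1,1)$;
\item constants $\sfe$, $\sfp$, $\sfq$, and a constant $\sfr_R$ for each relation symbol $R$;
\item for each $\sigma\in T$, a separate family of constants $\sfc_\chi$ indexed by the subformulas $\chi$ of $\sigma$.
\end{itemize}
The intention is that $\beta$ retracts the lattice onto a Boolean sublattice, which carries a relation algebra. The map $\theta$ embeds the whole lattice into that sublattice and has left inverse $\rho$. The connectives $\bar\beta$ and $\bar\theta$ give the complements of $\beta$ and $\theta$. We write $\theta^1=\theta$ and $\theta^\partial=\bar\theta$.

Let $\pi_1=\sfp$ and $\pi_{i+1}=\sfq\cmp\pi_i$. For a relation symbol $R$ of arity $n+1$, put
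\[
t_R(x_1,\dots,x_n)=\Bigl(\bigwedge_{i=1}^n(x_i\cmp\pi_i\cv)\Bigr)\cmp\sfr_R,
\]
where an empty meet is $\top$.

\begin{definition}\label{def:axioms}
The set $\Sigma_T$ consists of the following axioms.
\begin{enumerate}
\item[(A1)] $\beta\beta x=\beta x$, \ $\beta\theta x=\theta x$, \ $\rho\theta x=x$, \ $\beta(x\cmp y)=x\cmp y$, \ $\beta(x\cv)=x\cv$, and $\beta c=c$ for every new constant $c$.
\item[(A2)] $\gamma x\wedge\bar\gamma x\le\bot$ and $\top\le\gamma x\vee\bar\gamma x$, for $\gamma\in\{\beta,\theta\}$.
\item[(A3)] The laws \eqref{eq:RA}, with $\beta x,\beta y,\beta z$ in place of $x,y,z$, and the laws \eqref{eq:QP}.
\item[(A4)] For each $\sigma\in T$, let its variables be among $\sfv_1,\dots,\sfv_k$ and put $d=\bigwedge_{i\le k}(\pi_i\cmp\top)$. We take the axiom $\sfc_\sigma=d$ and, for the subformulas of $\sigma$,
\begin{align*}
\sfc_{R(\sfv_{i_0},\dots,\sfv_{i_n})}&=d\wedge\bigl((\pi_{i_0}\wedge t_R(\pi_{i_1},\dots,\pi_{i_n}))\cmp\top\bigr), &
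\sfc_{\chi\wedge\xi}&=\sfc_\chi\wedge\sfc_\xi,\\
\sfc_{\sfv_i=\sfv_j}&=d\wedge\bigl((\pi_i\wedge\pi_j)\cmp\top\bigr), &
\sfc_{\neg\chi}\vee\sfc_\chi&=d,\\
\sfc_{\exists\sfv_j\chi}&=d\wedge\Bigl(\bigl(\textstyle\bigwedge_{i\le k,\,i\ne j}(\pi_i\cmp\pi_i\cv)\bigr)\cmp\sfc_\chi\Bigr), &
\sfc_{\neg\chi}\wedge\sfc_\chi&=\bot.
\end{align*}
\item[(A5)] $\theta x=t_\succeq(\theta x)$ and, for all connectives $f\in\FF$ and $g\in\GG$ of $\LL$,
\[
\theta f(\overline x)=t_{R_f}\bigl(\theta^{\epsilon_f(i)}x_i\bigr)_{i\le n_f},\qquad
\bar\theta g(\overline x)=t_{R_g}\bigl(\theta^{\epsilon_g^\partial(i)}x_i\bigr)_{i\le n_g},
\]
where the variables $x_i$ are distinct.
\end{enumerate}
\end{definition}

If $T$ is finite, then so are $\LL_T$ and $\Sigma_T$. In any case they are countable. The next lemma, proved in Section \ref{app:coding}, explains (A4) and (A5).

\begin{lemma}\label{lem:coding}
Let $U\ne\varnothing$. Interpret $\sfp$, $\sfq$ and the $\sfr_R$ in $\Rel(U)$ so that \eqref{eq:QP} holds. Define a structure $\MM$ on $U$ by
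\[
R^\MM(w,v_1,\dots,v_n)\quad\text{iff}\quad\exists z\,\bigl[(z,w)\in\sfr_R\text{ and }(z,v_i)\in\pi_i\text{ for }1\le i\le n\bigr].
\]
\begin{enumerate}
\item Every finite tuple $(v_1,\dots,v_n)$ in $U$ equals $(\pi_1(z),\dots,\pi_n(z))$ for some $z$.
\item $t_R(X_1,\dots,X_n)[u]=\langle R^\MM\rangle(X_1[u],\dots,X_n[u])$ for all $X_i\in\Rel(U)$ and $u\in U$.
\item The constants $\sfc_\chi$ can be interpreted in $\Rel(U)$ so as to satisfy (A4) if and only if $\MM\models T$.
\end{enumerate}
\end{lemma}

\subsection{Three connectives and the shape of the axioms}\label{sec:three}

Let $\LL^\flat$ be obtained from $\LL$ by adding to $\FF$ two unary connectives $\Diamond_1,\Diamond_2$ of type $1$ and one unary connective $\lhd$ of type $\partial$. We rewrite $\Sigma_T$ in this signature in two steps. First, take fresh unary symbols $m_0,m_1,m_2,m_3$, and a further one $m_c$ for each new constant $c$, and substitute
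\begin{equation}\label{eq:unary}
x\cmp y\mapsto m_0(m_1x\wedge m_2y),\qquad c\mapsto m_c\top,\qquad \bar\theta x\mapsto{\lhd}x,\qquad \bar\beta x\mapsto m_3{\lhd}x.
\end{equation}
Second, list $\beta,\theta,\rho,\cv$ and the symbols $m_{\bullet}$ as $h_1,h_2,\dots$, and substitute
\begin{equation}\label{eq:banach}
h_jx\mapsto\Diamond_2\Diamond_1\Diamond_2^{\,j}\Diamond_1\Diamond_1x.
\end{equation}
Call the result $\Sigma_T^\flat$.

\begin{lemma}\label{lem:shape}
Every inequality in $\Sigma_T^\flat$ is analytic Sahlqvist in the distributive setting.
\end{lemma}

\begin{proof}
Define two classes of terms by
\[
P::=x\mid\top\mid\bot\mid P\wedge P\mid P\vee P\mid f(\overline P,\overline N),\qquad N::=x\mid g(\overline N,\overline P),
\]
where $f$ and $g$ range over the $\FF$- and $\GG$-connectives of the signature at hand, and the first list of arguments fills the coordinates of type $1$. If $s$ is a $P$-term, then all inner nodes of $+s$ are Skeleton nodes and all inner nodes of $-s$ are PIA nodes. Both sides of every inequality in $\Sigma_T$ are $P$-terms, and the substitutions \eqref{eq:unary} and \eqref{eq:banach} preserve this. Hence all branches are good, and all branches of the left-hand sides are excellent.

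It remains to choose the critical signs. In the axioms $\top\le\gamma x\vee\bar\gamma x$, all inner nodes are SRA, also after the substitutions. In the axioms $\gamma x\wedge\bar\gamma x\le\bot$, no variable occurs on the right. So any choice works for (A2). In every other axiom $s\le t$, all occurrences of a given variable in $+s$ and $+t$ have the same sign. Declare this sign critical. Then $-t$ has no critical leaves.
\end{proof}

\section{Displayability of first-order complete DLE-logics}\label{sec:main}

We state and prove the main theorem first, and then establish the three propositions on which its proof depends. In Sections \ref{sec:theorem} and \ref{sec:props}, all algebras are distributive.

\subsection{The main theorem}\label{sec:theorem}

\begin{theorem}\label{thm:main}
For every DLE-logic $\bL$ in a finite signature $\LL$, the following are equivalent.
\begin{enumerate}
\item $\bL=\Log(T)$ for an r.e.\ theory $T$ in the language of frames.
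\item $\bL$ is the $\LL$-fragment of a DLE-logic axiomatized by finitely many analytic Sahlqvist inequalities in the signature $\LL^\flat=\LL\cup\{\Diamond_1,\Diamond_2,\lhd\}$.
\item $\bL$ is displayable.
\item $\bL$ is the $\LL$-fragment of a DLE-logic, in some finite signature, axiomatized by finitely many inductive inequalities.
\end{enumerate}
Items 1, 2 and 4 remain equivalent when $T$, the sets of axioms and the signature in item 4 are allowed to be arbitrary.
\end{theorem}

\begin{proof}
$1\Rightarrow2$. By Lemma \ref{lem:theories}.2, we may replace $T$ by a frame theory in a finite language with only infinite models, and this theory is finite if the original one is r.e. By Lemma \ref{lem:shape}, it suffices to show that $\bL$ is the $\LL$-fragment of the logic of $\Sigma^\flat_T$. For an $\LL$-inequality $\phi\le\psi$, we have the following cycle of implications:
\[
\begin{array}{ccc}
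\phi\le\psi\text{ is in }\Log(T) & \Longleftarrow & \phi\le\psi\text{ holds in every }C_\MM\\
\Downarrow & & \Uparrow\\
\phi\le\psi\text{ holds in all models of }\Sigma_T & \Longrightarrow & \phi\le\psi\text{ holds in all models of }\Sigma_T^\flat.
\end{array}
\]
Here $\MM$ ranges over the models of $T$, and $C_\MM$ is the algebra of Proposition \ref{prop:models}. The left arrow is Proposition \ref{prop:complete}. The bottom and right arrows are the two items of Proposition \ref{prop:three}. The top arrow holds because the $\LL$-reduct of $C_\MM$ is a nonempty power of the complex algebra of the frame of $\MM$.

$2\Rightarrow3$ and $3\Rightarrow4$ follow from Theorem \ref{thm:display}. Also, $2\Rightarrow4$ is immediate, with or without the finiteness conditions.

$4\Rightarrow1$. By Theorem \ref{thm:CP}, the larger logic is determined by a first-order theory $T^+$ of frames for the larger signature. This is also a frame theory for $\LL$, and as such it satisfies $\Log(T^+)=\bL$. By Lemma \ref{lem:theories}.1, we can take for $T$ the set of consequences of $T^+$ in the language of $\LL$-frames. This set is r.e.\ when $T^+$ is finite.
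\end{proof}

\begin{cor}\label{cor:finite}
A finitely axiomatizable DLE-logic is displayable if and only if it is first-order complete.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:theories}.3.
\end{proof}

\subsection{Models of the axioms}\label{sec:props}

Let $T$ be as in Section \ref{sec:expansions}.

\begin{prop}\label{prop:complete}
Every model $C$ of $\Sigma_T$ validates $\Log(T)$.
\end{prop}

\begin{proof}
Let $\gamma\in\{\beta,\theta\}$. By (A2), $\bar\gamma a$ is the complement of $\gamma a$ for every $a\in C$. Since $\bar\gamma$ sends finite meets to joins, and complements are unique, $\gamma$ preserves finite meets. So $\gamma$ is a bounded lattice endomorphism.

By (A1), the image $B$ of $\beta$ is its set of fixed points, and it is a bounded sublattice of $C$. Each $b\in B$ has the complement $b'=\bar\beta b$. Applying $\beta$ shows that $\beta b'$ is a complement of $b$ as well, so $b'=\beta b'\in B$. Hence $B$ is a Boolean algebra. By (A1), it contains the new constants and the values of $\theta$, $\cmp$ and $\cv$. It therefore contains the values of $\bar\theta$ too. By (A3), $B$ is a relation algebra with quasi-projections.

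Suppose that an $\LL$-inequality $\phi\le\psi$ fails in $C$, with values $a_0\nleq a_1$. Since $\rho$ is monotone and $\rho\theta$ is the identity, $\theta a_0\nleq\theta a_1$. By Theorem \ref{thm:Tarski}, there are a homomorphism $\eta:B\to\Rel(U)$ and a point $u\in U$ with $\eta(\theta a_0)[u]\nsubseteq\eta(\theta a_1)[u]$.

The $\eta$-images of the constants satisfy \eqref{eq:QP} and (A4). By Lemma \ref{lem:coding}.3, they define a model $\MM$ of $T$ on $U$. Let $F$ be its frame, and put
\[
[a]=\eta(\theta a)[u]\qquad(a\in C).
\]
This is a bounded lattice homomorphism into the powerset of $U$, and $\eta(\bar\theta a)[u]=U\setminus[a]$. Apply $\eta$ to the axioms (A5) and take $u$-th rows. By Lemma \ref{lem:coding}.2 we obtain
\[
[a]=\langle\succeq\rangle[a],\qquad
[f(\overline a)]=\langle R_f\rangle\bigl([a_i]^{\epsilon_f(i)}\bigr)_i,\qquad
U\setminus[g(\overline a)]=\langle R_g\rangle\bigl([a_i]^{\epsilon^\partial_g(i)}\bigr)_i.
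\]
The first equation says that $[a]$ is an up-set. The other two say that $a\mapsto[a]$ is an $\LL$-homomorphism into $F^+$. Composing it with the refuting assignment refutes $\phi\le\psi$ in $F^+$. Hence $\phi\le\psi$ is not in $\Log(T)$.
\end{proof}

\begin{prop}\label{prop:models}
Let $\MM$ be a model of $T$ with universe $U$ and frame $F$. Then $(F^+)^{U\times U}$ expands to a model $C_\MM$ of $\Sigma_T$.
\end{prop}

\begin{proof}
Write elements of $(F^+)^{U\times U}$ as families $a=(a_i)_{i\in U\times U}$ of up-sets. Identify a relation $X\subseteq U\times U$ with the family whose $i$-th member is $U$ for $i\in X$, and $\varnothing$ otherwise. Then $\Rel(U)$ becomes a bounded sublattice. Fix $w_0\in U$. As $U$ is infinite, we can also fix a bijection $\kappa:U\to U\times U$. Define
\begin{gather*}
\beta a=\{i\mid w_0\in a_i\},\qquad \theta a=\{(u,w)\mid w\in a_{\kappa(u)}\},\\
(\rho a)_{\kappa(u)}=\langle\succeq\rangle\bigl((\beta a)[u]\bigr).
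\end{gather*}
Let $\bar\beta a$ and $\bar\theta a$ be the complements of $\beta a$ and $\theta a$ in $\Rel(U)$. Let $a\cmp b$ be the composition of $\beta a$ with $\beta b$, and let $a\cv$ be the converse of $\beta a$.

The maps $\beta$ and $\theta$ are bounded lattice homomorphisms, so all these operations are normal of the required types. Moreover, $\beta$ fixes $\Rel(U)$ pointwise. The $u$-th row of $\theta a$ is the up-set $a_{\kappa(u)}$, whence $\rho\theta a=a$.

Let $\sfe$ be the identity relation, let $\sfp$ and $\sfq$ be the two components of $\kappa$, and put
\[
\sfr_R=\{(z,w)\mid R^\MM(w,\pi_1(z),\dots,\pi_n(z))\}.
\]
By Lemma \ref{lem:coding}.1, the structure that this lemma associates with these relations is $\MM$ itself. So Lemma \ref{lem:coding}.3 provides values in $\Rel(U)$ for the $\sfc_\chi$ that satisfy (A4). Axioms (A1)--(A3) now hold by construction.

Finally, both sides of each equation in (A5) lie in $\Rel(U)$, so it suffices to compare their rows. The connectives of $\LL$ act coordinatewise, and the $u$-th row of $\theta a$ is $a_{\kappa(u)}$. The rows therefore agree by Lemma \ref{lem:coding}.2 and Definition \ref{def:frame}.
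\end{proof}

\begin{prop}\label{prop:three}
\begin{enumerate}
\item The $\LL$-reduct of every model of $\Sigma_T^\flat$ expands to a model of $\Sigma_T$.
\item The $\LL$-reduct of every $C_\MM$ expands to a model of $\Sigma^\flat_T$.
\end{enumerate}
\end{prop}

\begin{proof}
For item 1, the terms in \eqref{eq:unary} and \eqref{eq:banach} define normal operations of the required types in every $\LL^\flat$-algebra. For $\cmp$ this uses distributivity.

For item 2, we first realize \eqref{eq:unary} in $C_\MM$. Let $\lhd=\bar\theta$, and let $m_ca=c\wedge a$. Fix a bijection $j:U^3\to U\times U$ and put
\begin{align*}
m_1a&=\{j(x,y,z)\mid(x,y)\in\beta a\}, & m_0a&=\{(x,z)\mid j(x,y,z)\in\beta a\text{ for some }y\},\\
m_2a&=\{j(x,y,z)\mid(y,z)\in\beta a\}, & m_3a&=\{\kappa(u)\mid(u,w_0)\in\beta a\}.
\end{align*}
These maps preserve finite joins, and they satisfy
\[
m_0(m_1a\wedge m_2b)=a\cmp b,\qquad m_c\top=c,\qquad m_3{\lhd}a=\bar\beta a.
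\]
The lattice of $C_\MM$ is an infinite power of a complete lattice, so it is isomorphic to its own countable power. Lemma \ref{lem:banach} now provides $\Diamond_1$ and $\Diamond_2$ realizing \eqref{eq:banach}.
\end{proof}

\begin{remark}
If $\bL$ is classical, with $\neg\in\FF$, then $\bar\theta a=\theta\neg a$ in $C_\MM$. Replacing ${\lhd}x$ by the term for $\theta\neg x$ shows that the two diamonds suffice.
\end{remark}

\subsection{Consequences}

\begin{example}
By Theorem \ref{thm:main} and Lemma \ref{lem:theories}.1, the following logics are displayable:
\begin{itemize}
\item every DLE-logic axiomatized by finitely many Sahlqvist or inductive inequalities;
\item $\mathbf{K4.1}$, and the Kreisel--Putnam intermediate logic \cite{Gabbay};
\item the McKinsey--Lemmon logic, although every axiomatization of it contains infinitely many non-canonical formulas \cite{GH};
\item $\mathbf K\times\mathbf K\times\mathbf K$, although it is not finitely axiomatizable \cite{HHK}.
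\end{itemize}
On the other hand, the canonical logics of \cite{GHV} are not fragments of any logic with inductive axioms. Some of them are decidable and have the finite model property.
\end{example}

\begin{remark}
Consider labelled calculi for classical modal logic with finitely many geometric rules, auxiliary relation symbols being allowed. By \cite{Negri,DN}, they capture exactly the logics $\Log(T)$ with $T$ a finite frame theory. By Lemma \ref{lem:theories} and Theorem \ref{thm:main}, these are the displayable logics. So the two formalisms capture the same logics once both may use auxiliary symbols.
\end{remark}

The theorem also determines the scope of slanted canonicity for analytic inductive axioms. We use \cite[Theorem 4.1]{DP} in its distributive form, as in Sections 5 and 6 of that paper.

\begin{cor}
A DLE-logic is first-order complete if and only if it consists of the $\LL$-inequalities valid in all slanted distributive models of some set $\Sigma$ of analytic inductive inequalities, in some signature containing $\LL$.
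\end{cor}

\begin{proof}
Every ordinary model of $\Sigma$ is a slanted model. Conversely, by \cite[Theorem 4.1]{DP}, the canonical extension of a slanted model of $\Sigma$ is an ordinary model of $\Sigma$, and whatever is valid there is valid in the slanted model. So the slanted and the ordinary models of $\Sigma$ have the same logic, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Transfer to LE-logics}\label{sec:translation}

We recall the polarity-based semantics of LE-logics \cite{CP19,GJLPT}. Let $A$ and $X$ be nonempty sets and $I\subseteq A\times X$. The relation $I$ induces a Galois connection $Y\mapsto Y^\uparrow$, $Z\mapsto Z^\downarrow$ between subsets of $A$ and subsets of $X$. Its closed sets are called \emph{stable}.

The $i$-th coordinate of a connective $h$ has \emph{sort} $A$ if $h\in\FF$ and $\epsilon_h(i)=1$, or if $h\in\GG$ and $\epsilon_h(i)=\partial$. Otherwise it has sort $X$. An \emph{LE-frame} is a structure $\mathbb P=(A,X,I,(R_h)_h)$. The relation $R_h$ has an initial coordinate, of sort $X$ if $h\in\FF$ and of sort $A$ if $h\in\GG$, followed by the coordinates of $h$. All one-coordinate sections of $R_h$ are required to be stable. Put
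\[
[R_h](Z_1,\dots,Z_n)=\{s\mid R_h(s,\overline z)\text{ for all }\overline z\in Z_1\times\dots\times Z_n\}.
\]
The complex algebra of $\mathbb P$ is the lattice of stable subsets of $A$, with
\[
f(\overline Y)=[R_f](\overline{Y^*})^\downarrow,\qquad g(\overline Y)=[R_g](\overline{Y^*}).
\]
Here $Y_i^*$ is $Y_i$ in coordinates of sort $A$, and $Y_i^\uparrow$ in coordinates of sort $X$. Every LE-logic with finitely many inductive axioms is determined by a finitely axiomatizable class of LE-frames \cite{CP19}.

Let $\LL^\circ$ have no $\FF$-connectives. Its $\GG$-connectives are unary $\up$ and $\dn$, together with an $n_h$-ary $h^\circ$ for each connective $h$ of $\LL$. All their coordinates have type $\partial$. The semantics suggests the translation
\begin{gather*}
\tau p=\dn p,\qquad \tau\top=\top,\qquad \tau\bot=\dn\top,\\
\tau(\phi\wedge\psi)=\tau\phi\wedge\tau\psi,\qquad \tau(\phi\vee\psi)=\dn\up(\tau\phi\vee\tau\psi),\\
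\tau f(\overline\phi)=\dn f^\circ(\overline{\phi^*}),\qquad \tau g(\overline\phi)=g^\circ(\overline{\phi^*}),
\end{gather*}
where $\phi_i^*$ is $\tau\phi_i$ in coordinates of sort $A$, and $\up\tau\phi_i$ in coordinates of sort $X$.

\begin{theorem}\label{thm:translation}
Let the LE-logic $\bL$ be determined by a recursively axiomatizable class $\mathcal K$ of LE-frames. Then there is a displayable DLE-logic $\bL^\circ$ in the signature $\LL^\circ$ such that $\phi\le\psi$ is in $\bL$ if and only if $\tau\phi\le\tau\psi$ is in $\bL^\circ$.
\end{theorem}

\begin{proof}
For $\mathbb P\in\mathcal K$, define an $\LL^\circ$-frame $\mathbb P^\circ$ on $A\times X$, with the discrete order. Let
\[
R_{\dn}\bigl((a,x),(a',x')\bigr)\ \text{ iff }\ (a,x')\notin I,\qquad
R_{\up}\bigl((a,x),(a',x')\bigr)\ \text{ iff }\ (a',x)\notin I.
\]
Let $R_{h^\circ}$ hold of a tuple of pairs iff $R_h$ fails for their components of the appropriate sorts.

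Given a valuation $V$ on $\mathbb P^\circ$, define a valuation on $\mathbb P$ by $V'(p)=Z^\downarrow$, where $Z$ is the projection of $V(p)$ to $X$. Every valuation on $\mathbb P$ arises in this way. The clauses of $\tau$ reproduce the definition of the complex algebra, so $V(\tau\phi)=V'(\phi)\times X$ by induction on $\phi$. Hence $\phi\le\psi$ is valid in $\mathbb P$ iff $\tau\phi\le\tau\psi$ is valid in $\mathbb P^\circ$.

Expand $\mathbb P^\circ$ by the kernels of its two projections. A first-order theory can say that these are equivalence relations presenting the universe as the product of their quotients. It can also say that the other relations arise, as above, from a member of $\mathcal K$ on these quotients. So the frames $\mathbb P^\circ$ are, up to isomorphism, the reducts of the models of an r.e.\ frame theory. By Lemma \ref{lem:theories}.1 and Theorem \ref{thm:main}, their logic $\bL^\circ$ is displayable.
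\end{proof}

\section{A Sahlqvist LE-logic that is not displayable}\label{sec:obstruction}

Let $\circ\in\FF$ have type $(1,1)$ and let $\Box\in\GG$ have type $1$. Let $\mathbf S$ be the LE-logic axiomatized by
\begin{equation}\label{eq:S}
p\wedge q=\Box p\circ\Box q.
\end{equation}
Both directions are Sahlqvist, with the positive occurrences critical. Hence $\mathbf S$ is canonical, and it is determined by a finitely axiomatizable class of LE-frames.

\begin{theorem}\label{thm:obstruction}
The logic $\mathbf S$ is not a fragment of any LE-logic axiomatized by analytic inductive inequalities, whatever the signature and the number of axioms. In particular, $\mathbf S$ is not displayable.
\end{theorem}

\begin{proof}
Let $K$ be the lattice of Lemma \ref{lem:K} below. By Lemma \ref{lem:Smodels}, every inequality of $\mathbf S$ in the language of bounded lattices holds in $K$. By Proposition \ref{prop:obstruction}, no analytic inductive logic containing \eqref{eq:S} has this property. The last claim follows by Theorem \ref{thm:display}.3.
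\end{proof}

\begin{lemma}\label{lem:Smodels}
Every bounded lattice embeds into a model of \eqref{eq:S}.
\end{lemma}

\begin{proof}
It suffices to embed a nontrivial complete lattice $L$. Choose an infinite set $J$ with a bijection $\lambda:J\times L\to J$. On $L^J$ define
\[
(\Box a)_{\lambda(i,l)}=\begin{cases}\top&\text{if }l\le a_i,\\ \bot&\text{otherwise,}\end{cases}
\qquad
(a\circ b)_i=\bigvee\{l\mid a_{\lambda(i,l)}\ne\bot\text{ and }b_{\lambda(i,l)}\ne\bot\}.
\]
Both operations are normal, and $(\Box a\circ\Box b)_i=\bigvee\{l\mid l\le a_i\wedge b_i\}=a_i\wedge b_i$. The lattice $L$ embeds diagonally.
\end{proof}

For elements $x_1,\dots,x_m$ of a lattice and $S\subseteq\{1,\dots,m\}$, write $x_S=\bigvee_{i\in S}x_i$.

\begin{lemma}\label{lem:K}
There is a countable bounded lattice $K$, with $0\neq1$, that has the following property. For all $x\in K$ and $n\ge1$ there are $m\ge n$ and decompositions
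\[
x=x_1\vee\dots\vee x_m=y_1\vee\dots\vee y_m
\]
such that $x_S\wedge y_{S'}=0$ for all $n$-element sets $S,S'\subseteq\{1,\dots,m\}$.
\end{lemma}

\begin{proof}
Let $K$ be the direct limit of the subspace lattices of the spaces $\mathbb Q^{2^j}$ under the embeddings $V\mapsto V\otimes\mathbb Q^2$. Let $x$ be represented by $V$, and take a power of two $m\ge2n$. Then $x$ is also represented by $V\otimes\mathbb Q^m$. Choose $2m$ vectors $e_1,\dots,e_m,e'_1,\dots,e'_m$ in $\mathbb Q^m$, any $m$ of which are linearly independent (for instance Vandermonde vectors). Put $x_i=V\otimes e_i$ and $y_i=V\otimes e_i'$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $\bL^+$ be an LE-logic that is axiomatized by analytic inductive inequalities and contains \eqref{eq:S}. Then $\bL^+$ contains a bounded lattice inequality that fails in $K$.
\end{prop}

\begin{proof}
Suppose not. Let $E$ be the free algebra of $\bL^+$ on countably many generators, and let $E_0$ be the bounded sublattice that they generate. By assumption, there is a surjective bounded lattice homomorphism $h:E_0\to K$. Let $C=E^\delta$. By Theorems \ref{thm:CP} and \ref{thm:display}, $C$ validates $\bL^+$ and the structural rules of its proper display calculus.

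\emph{Step 1: closed and open lifts.} For $x\in K$, define elements of $C$ by
\[
k_x=\bigwedge\{a\in E_0\mid h(a)\ge x\},\qquad o_x=\bigvee\{a\in E_0\mid h(a)\le x\}.
\]
Both depend monotonically on $x$. We claim that
\begin{equation}\label{eq:lifts}
k_x\le o_y\ \text{ iff }\ x\le y,\qquad k_{x\vee y}\le k_x\vee k_y,\qquad o_x\wedge o_y\le o_{x\wedge y}.
\end{equation}
The first statement follows from compactness in one direction, and from the surjectivity of $h$ in the other. For the second, let $o\ge k_x\vee k_y$ be open. By compactness, there are $a,b\le o$ in $E_0$ with $h(a)\ge x$ and $h(b)\ge y$. So $k_{x\vee y}\le a\vee b\le o$, and denseness gives the claim. The third statement is dual.

\emph{Step 2: evaluating a derivation.} By Theorem \ref{thm:display}, the sequent $p\vdash\Box p\circ\Box p$ has a cut-free derivation. The only formulas in it are $p$, $\Box p$ and $\Box p\circ\Box p$. Since the rules preserve positions, the last two occur only in succedent position. So the derivation consists of axioms $p\vdash p$, structural rules (including display postulates), and instances of
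\[
\frac{X\vdash\check\Box p}{X\vdash\Box p}\ (\Box_R)\qquad\qquad
\frac{X_1\vdash\Box p\qquad X_2\vdash\Box p}{X_1\mathbin{\hat\circ}X_2\vdash\Box p\circ\Box p}\ (\circ_R).
\]
For $x\in K$, let $v_x$ interpret the structural connectives by the operations of $C$ and their residuals, and the formulas as follows:
\[
\text{precedent }p\mapsto k_x,\qquad \text{succedent }p\mapsto o_x,\qquad \Box p\mapsto\Box o_x,\qquad \Box p\circ\Box p\mapsto o_0.
\]
We show by induction on the derivation that each of its sequents is true under $v_x$ \emph{for all} $x\in K$.

The axioms are true by \eqref{eq:lifts}. In an instance of a structural rule, each variable stands for one structure in one position, and hence has a single value under $v_x$. So these rules preserve truth. The premise and the conclusion of $\Box_R$ have the same interpretation.

\emph{Step 3: the rule $\circ_R$.} By the induction hypothesis, $v_y(X_j)\le\Box o_y$ for $j=1,2$ and all $y\in K$. We use the following consequence of normality, proved by simultaneous induction on structures. A precedent structure sends binary joins at a precedent formula occurrence, and binary meets at a succedent formula occurrence, to joins. A succedent structure sends them to meets. In particular, $X_1$ and $X_2$ are antitone in their succedent occurrences.

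Fix $x\in K$. Let $n\ge1$ bound the number of precedent occurrences of $p$ in each of $X_1$ and $X_2$, and decompose $x$ as in Lemma \ref{lem:K}. By \eqref{eq:lifts}, $k_x\le\bigvee_ik_{x_i}$. Substitute this join at every precedent occurrence of $p$ in $X_1$, and distribute. Each resulting summand uses only indices from some $n$-element set $S$.

In that summand, raise each $k_{x_i}$ to $k_{x_S}$. At the succedent occurrences, lower $o_x$ to $o_{x_S}$ and $\Box o_x$ to $\Box o_{x_S}$. These changes can only increase the value, and they turn the summand into $v_{x_S}(X_1)$. Arguing in the same way for $X_2$, with the second decomposition, we get
\[
v_x(X_1)\le\bigvee_Sv_{x_S}(X_1)\le\bigvee_S\Box o_{x_S},\qquad v_x(X_2)\le\bigvee_{S'}\Box o_{y_{S'}}.
\]
By normality of $\circ$, equation \eqref{eq:S}, and \eqref{eq:lifts},
\[
v_x(X_1\mathbin{\hat\circ}X_2)\le\bigvee_{S,S'}\bigl(\Box o_{x_S}\circ\Box o_{y_{S'}}\bigr)=\bigvee_{S,S'}\bigl(o_{x_S}\wedge o_{y_{S'}}\bigr)\le o_0.
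\]
This is the truth of the conclusion under $v_x$, so the induction is complete.

For $x=1$, the end-sequent gives $k_1\le o_0$. By \eqref{eq:lifts}, $1\le0$ in $K$, a contradiction.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Analytic inductive inequalities had been singled out by proof theory \cite{GMPTZ} and by topology \cite{DP}. Theorem \ref{thm:main} adds a model-theoretic description: over distributive lattices, the fragments of the logics they axiomatize are the first-order complete logics. Over arbitrary lattices, Theorem \ref{thm:obstruction} shows that Sahlqvist axioms are strictly stronger than analytic ones, even up to conservative extension.

\paragraph{The non-distributive case.} We have not characterized the LE-logics that are displayable without a translation. It would be interesting to know for which varieties of lattices the analogue of Theorem \ref{thm:main} holds.

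\paragraph{Smaller calculi.} Our calculi simulate first-order reasoning, and we make no claim about their efficiency. They cannot yield decision procedures in general, since $\mathbf K\times\mathbf K\times\mathbf K$ is undecidable \cite{HHK}. For classical modal logics, Kracht's theorem covers the case with no auxiliary connective and Theorem \ref{thm:main} the case with two. We do not know whether one is enough.

\paragraph{Beyond first-order completeness.} A fragment of a canonical logic is canonical, so the same holds for a fragment of a logic with slanted-canonical axioms. We leave open which canonical logics arise as such fragments.

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:theories}}\label{app:theories}

For each inequality, the standard translation gives a first-order sentence $\delta$, in the language of frames with fresh unary predicates, which says that these predicates are up-sets refuting the inequality. The inequality belongs to $\Log(T)$ iff $T\vdash\neg\delta$.

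1. If $T\vdash\neg\delta$, then compactness and Craig interpolation give a sentence in the language of frames that follows from $T$ and implies $\neg\delta$. So $T_0\vdash\neg\delta$. The converse is clear.

2. Add a binary symbol $\approx$ and replace equality by $\approx$ throughout $T$. Add axioms saying that $\approx$ is a congruence and that the universe is infinite. The quotient of a model of this theory by $\approx$ is a model of $T$. It has an isomorphic complex algebra, because up-sets are unions of $\approx$-classes. Every model of $T$ is such a quotient, as we can replace each point by infinitely many copies. So the logic is unchanged. If $T$ is r.e., apply Theorem \ref{thm:CV} to the new theory.

3. By compactness, some finite $T_1\subseteq T$ proves the finitely many conditions of Definition \ref{def:frame}, and proves $\neg\delta$ for each axiom of $\Log(T)$. Then $\Log(T)\subseteq\Log(T_1)\subseteq\Log(T)$. \qed

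\subsection{Proof of Lemma \ref{lem:coding}}\label{app:coding}

Each $\pi_i$ is a composite of partial functions, and hence a partial function.

1. We argue by induction on $n$, the case $n=0$ being trivial. Choose $z'$ for $(v_2,\dots,v_n)$. By \eqref{eq:QP}, there is $z$ with $\sfp(z)=v_1$ and $\sfq(z)=z'$, and this $z$ works.

2. We have $(u,w)\in t_R(X_1,\dots,X_n)$ iff there are $z,v_1,\dots,v_n$ with $(z,w)\in\sfr_R$ such that $(u,v_i)\in X_i$ and $(z,v_i)\in\pi_i$ for all $i$. This says that $w\in\langle R^\MM\rangle(X_1[u],\dots,X_n[u])$.

3. Fix $\sigma\in T$ and its number $k$. Let $Z$ be the intersection of the domains of $\pi_1,\dots,\pi_k$, so that $d=Z\times U$. Each $z\in Z$ codes the assignment $\sfv_i\mapsto\pi_i(z)$, and by item 1 every assignment to $\sfv_1,\dots,\sfv_k$ has a code. We claim that the axioms for $\sigma$ other than $\sfc_\sigma=d$ have the unique solution
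\[
\sfc_\chi=\{z\in Z\mid\chi\text{ holds in }\MM\text{ under the assignment coded by }z\}\times U.
\]
This follows by induction on $\chi$.
\begin{itemize}
\item Let $z\in Z$. By item 2, the $z$-th row of $\pi_{i_0}\wedge t_R(\pi_{i_1},\dots,\pi_{i_n})$ is nonempty iff $R^\MM(\pi_{i_0}(z),\dots,\pi_{i_n}(z))$. The $z$-th row of $\pi_i\wedge\pi_j$ is nonempty iff $\pi_i(z)=\pi_j(z)$.
\item Conjunction is immediate. The two axioms for negation say that $\sfc_{\neg\chi}=d\setminus\sfc_\chi$.
\item Two codes are related by $\bigwedge_{i\ne j}(\pi_i\cmp\pi_i\cv)$ iff their assignments agree outside $\sfv_j$. Since every assignment has a code, this gives the clause for $\exists\sfv_j$.
\end{itemize}
As $Z\neq\varnothing$, the remaining axiom $\sfc_\sigma=d$ holds iff $\MM\models\sigma$. \qed

\subsection{Generating operators from two}

The following lemma adapts Banach's proof \cite{Banach} of Sierpi\'nski's theorem on the generation of countably many functions by two.

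\begin{lemma}\label{lem:banach}
Let $C$ be a complete lattice isomorphic to $C^{\mathbb N}$, and let $h_1,h_2,\dots$ be finitely or countably many maps $C\to C$ preserving finite joins. Then there are maps $\Diamond_1,\Diamond_2:C\to C$ preserving finite joins such that $h_j=\Diamond_2\Diamond_1\Diamond_2^{\,j}\Diamond_1\Diamond_1$ for all $j$.
\end{lemma}

\begin{proof}
If the list is finite, pad it with the constant map $\bot$. The isomorphism gives join-preserving insertions $e_j:C\to C$ and projections $\pr_j:C\to C$ for $j\ge0$. They satisfy $\pr_je_jx=x$, and $\pr_ie_jx=\bot$ for $i\ne j$. Put $\Diamond_1=e_0$ and
\[
\Diamond_2x=e_1\pr_0\pr_0x\ \vee\ \bigvee_{j\ge1}e_{j+1}\pr_jx\ \vee\ \bigvee_{j\ge1}h_j\pr_j\pr_0x.
\]
Both maps preserve finite joins. For $j\ge1$ we have
\[
\Diamond_2e_0e_0x=e_1x,\qquad \Diamond_2e_jx=e_{j+1}x,\qquad \Diamond_2e_0e_jx=h_jx.
\]
The first two equations give $\Diamond_2^{\,j}\Diamond_1\Diamond_1x=e_jx$, and the third completes the proof.
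\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Banach} S.~Banach. Sur un th\'eor\`eme de M.~Sierpi\'nski. \emph{Fund. Math.} 25 (1935).

\bibitem{Belnap} N.~Belnap. Display logic. \emph{J. Philos. Logic} 11 (1982).

\bibitem{CGPT} J.~Chen, G.~Greco, A.~Palmigiano, A.~Tzimoulis. Syntactic completeness of proper display calculi. \emph{ACM Trans. Comput. Log.} 23 (2022).

\bibitem{CGT} A.~Ciabattoni, N.~Galatos, K.~Terui. Algebraic proof theory for substructural logics: cut-elimination and completions. \emph{Ann. Pure Appl. Logic} 163 (2012).

\bibitem{CR} A.~Ciabattoni, R.~Ramanayake. Power and limits of structural display rules. \emph{ACM Trans. Comput. Log.} 17 (2016).

\bibitem{CP12} W.~Conradie, A.~Palmigiano. Algorithmic correspondence and canonicity for distributive modal logic. \emph{Ann. Pure Appl. Logic} 163 (2012).

\bibitem{CP19} W.~Conradie, A.~Palmigiano. Algorithmic correspondence and canonicity for non-distributive logics. \emph{Ann. Pure Appl. Logic} 170 (2019).

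\bibitem{CV} W.~Craig, R.~Vaught. Finite axiomatizability using additional predicates. \emph{J. Symbolic Logic} 23 (1958).

\bibitem{Inception} A.~De Domenico, G.~Greco, A.~Palmigiano. Inception display calculi. Preprint, 2025.

\bibitem{DP} L.~De Rudder, A.~Palmigiano. Slanted canonicity of analytic inductive inequalities. \emph{ACM Trans. Comput. Log.} 22 (2021). arXiv:2003.12355.

\bibitem{DN} R.~Dyckhoff, S.~Negri. Geometrisation of first-order logic. \emph{Bull. Symbolic Logic} 21 (2015).

\bibitem{Fine} K.~Fine. Some connections between elementary and modal logic. In \emph{Proceedings of the Third Scandinavian Logic Symposium}, North-Holland, 1975.

\bibitem{FO} M.~Frias, E.~Or{\l}owska. Equational reasoning in non-classical logics. \emph{J. Appl. Non-Classical Logics} 8 (1998).

\bibitem{Gabbay} D.~Gabbay. The decidability of the Kreisel--Putnam system. \emph{J. Symbolic Logic} 35 (1970).

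\bibitem{Goldblatt} R.~Goldblatt. Fine's theorem on first-order complete modal logics. arXiv:1604.02196.

\bibitem{GH} R.~Goldblatt, I.~Hodkinson. The McKinsey--Lemmon logic is barely canonical. \emph{Australas. J. Logic} 5 (2007).

\bibitem{GHV} R.~Goldblatt, I.~Hodkinson, Y.~Venema. Erd\H{o}s graphs resolve Fine's canonicity problem. \emph{Bull. Symbolic Logic} 10 (2004); and On canonical modal logics that are not elementarily determined, \emph{Logique et Analyse} 181.

\bibitem{Gore} R.~Gor\'e. Cut-free display calculi for relation algebras. In \emph{CSL '96}, LNCS 1258, Springer, 1997.

\bibitem{GJLPT} G.~Greco, P.~Jipsen, F.~Liang, A.~Palmigiano, A.~Tzimoulis. Algebraic proof theory for LE-logics. \emph{ACM Trans. Comput. Log.} 25 (2024).

\bibitem{SDM} G.~Greco, F.~Liang, M.~A.~Moshier, A.~Palmigiano. Semi De Morgan logic properly displayed. \emph{Studia Logica} 109 (2021).

\bibitem{GMPTZ} G.~Greco, M.~Ma, A.~Palmigiano, A.~Tzimoulis, Z.~Zhao. Unified correspondence as a proof-theoretic tool. \emph{J. Logic Comput.} 28 (2018).

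\bibitem{Lattice} G.~Greco, A.~Palmigiano. Lattice logic properly displayed. In \emph{WoLLIC 2017}, LNCS 10388, Springer, 2017.

\bibitem{HHK} R.~Hirsch, I.~Hodkinson, A.~Kurucz. On modal logics between $\mathbf K\times\mathbf K\times\mathbf K$ and $\mathbf{S5}\times\mathbf{S5}\times\mathbf{S5}$. \emph{J. Symbolic Logic} 67 (2002).

\bibitem{Kleene} S.~C.~Kleene. Finite axiomatizability of theories in the predicate calculus using additional predicate symbols. \emph{Mem. Amer. Math. Soc.} 10 (1952).

\bibitem{Kracht} M.~Kracht. Power and weakness of the modal display calculus. In H.~Wansing (ed.), \emph{Proof Theory of Modal Logic}, Kluwer, 1996.

\bibitem{Maddux} R.~Maddux. Some sufficient conditions for the representability of relation algebras. \emph{Algebra Universalis} 8 (1978).

\bibitem{Negri} S.~Negri. Proof analysis in modal logic. \emph{J. Philos. Logic} 34 (2005).

\bibitem{TG} A.~Tarski, S.~Givant. \emph{A Formalization of Set Theory without Variables}. AMS Colloquium Publications 41, 1987.

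\end{thebibliography}

\end{document}
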